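\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title[Characteristic sets over $\GF(5)$ and $\GF(8)$]{The characteristic sets of matroids representable over $\GF(5)$ or $\GF(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}

\begin{abstract}
By theorems of Tutte and Whittle, binary matroids have only two characteristic sets and ternary matroids have only three. We show that the $\GF(5)$-representable matroids have infinitely many, and so do the $\GF(8)$-representable matroids. The construction for $\GF(5)$ applies to every finite field of odd order at least $5$. Hence, for a prime $p$, the $\GF(p)$-representable matroids have finitely many characteristic sets if and only if $p\leq3$.
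\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a matroid $M$, let $\K(M)$ be its \emph{characteristic set}, the set of characteristics of the fields over which it is representable. Write $\mathcal{P}$ for the set of primes. Work of Rado, V\'amos, Reid, and Kahn shows that the characteristic sets are precisely the finite subsets of $\mathcal{P}$ and the cofinite subsets of $\mathcal{P}\cup\{0\}$ that contain $0$; see \cite{k82} and \cite[Section 6.8]{o11}.

Very few of these sets occur for binary or ternary matroids. Tutte \cite{t58} showed that a binary matroid has characteristic set $\{2\}$ or $\mathcal{P}\cup\{0\}$. By Whittle's classification \cite{w97}, a ternary matroid has characteristic set $\{3\}$, or $(\mathcal{P}-\{2\})\cup\{0\}$, or $\mathcal{P}\cup\{0\}$. A basic question in extending these theorems to a larger field $\GF(q)$ is whether the number of characteristic sets remains finite. (The survey \cite{w05} gives background on such extensions.) We know of no published answer for any $q\geq4$. We prove the following.

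\begin{theorem}
\label{thm:main}
The $\GF(q)$-representable matroids have infinitely many characteristic sets when $q=5$ and when $q=8$. More generally, this holds whenever $q$ is an odd prime power with $q\geq5$, or a power of $8$.
\end{theorem}

Together with the theorems of Tutte and Whittle, this answers the question for all prime fields and all fields of odd order.

\begin{corollary}
\label{cor:dichotomy}
Let $q$ be a prime or an odd prime power. The $\GF(q)$-representable matroids have finitely many characteristic sets if and only if $q\leq3$.
\end{corollary}

For $\GF(5)$ and $\GF(8)$, the characteristics that we exclude can be named explicitly.

\begin{theorem}
\label{thm:five}
For each $n\geq1$, there is a matroid that is representable over $\GF(5)$ and $\mathbb{Q}(i)$, but over no field of characteristic $\ell$ with $\ell\equiv3\pmod4$ and $\ell\leq n+1$.
\end{theorem}

\begin{theorem}
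\label{thm:eight}
For each $n\geq2$, there is a four-element extension of a regular matroid that is representable over $\GF(8)$ and $\mathbb{R}$, but over no field of prime characteristic $\ell\leq2n$ such that $X^3+X^2-1$ splits into linear factors over $\GF(\ell)$.
\end{theorem}

The closest earlier examples are the free spikes and free swirls of Oxley, Vertigan, and Whittle \cite{ovw96}; see also \cite{govw02}. Free spikes are quaternary and fail to be representable over more and more prime fields as their rank grows. Free swirls are $\GF(5)$-representable and behave similarly for the fields $\GF(2^k)$ with $2^k-1$ prime; the link with Mersenne primes is discussed by Geelen and Whittle \cite{gw13}. However, both families are representable in every characteristic, because their representations have free parameters that can be chosen in an extension field.

To exclude a whole characteristic, we must fix these parameters without losing representability over the small field. Each of our matroids contains a long ladder with two rails. Dependencies that use both rails in full force the parameters to satisfy fixed polynomial equations. Paths that cross back and forth between the rails impose inequalities, whose number grows with the length of the ladder. The inequalities hold over $\GF(q)$ and $\mathbb{C}$, but they eventually fail in each of infinitely many characteristics.

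The ladders are frame and lift matroids of gain graphs in the sense of Zaslavsky \cite{z91}, and the chain of lines in Section \ref{sec:odd} is taken from the swirl construction. In Section \ref{sec:eight}, we reduce representability to equations in a bounded number of columns added to a spanning regular matroid. Grace \cite{g21} uses this method for quaternary matroids with a spanning clique.

Section \ref{sec:prelim} collects the facts we need from matroid theory and number theory. In Section \ref{sec:terminal}, we construct a matroid with two terminals and find all of its representations. We use it in Section \ref{sec:odd} to treat fields of odd order and prove Theorem \ref{thm:five}. Section \ref{sec:eight} contains the proof of Theorem \ref{thm:eight}. In Section \ref{sec:summary}, we deduce Theorem \ref{thm:main} and note the cases that it does not cover.

\section{Preliminaries}
\label{sec:prelim}

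Our matroid terminology is that of Oxley \cite{o11}. We regard a representation as a labeled family of vectors, and we use the same name for an element and its vector. The span of a set $Z$ of vectors is $\spn{Z}$. The \emph{trace} of $Z$ on a subspace $W$ is $\spn{Z}\cap W$. Two representations are \emph{projectively equivalent} if they differ by a linear isomorphism of their spans and by scaling individual vectors. We use two classical results.

\begin{theorem}[Rado \cite{r57}]
\label{thm:rado}
If $0\in\K(M)$, then $\K(M)$ contains all but finitely many primes.
\end{theorem}

\begin{theorem}[Brylawski and Lucas \cite{bl76}]
\label{thm:unique}
Any two representations of a binary matroid over the same field are projectively equivalent.
\end{theorem}

The next two lemmas are proved by standard number-theoretic arguments.

\begin{lemma}
\label{lem:eta}
If $q\geq5$ is an odd prime power, then $\GF(q)$ contains a nonsquare $\eta_0$ such that $1-\eta_0$ is a nonzero square. The multiplicative order of $\eta_0$ is even and is not $6$.
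\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character. The Jacobi sum $\sum_{x\neq0,1}\chi(x)\chi(1-x)$ equals $-\chi(-1)$, which is less than $q-2$. Thus $\chi(x)\neq\chi(1-x)$ for some $x\neq0,1$, and either $x$ or $1-x$ serves as $\eta_0$. An element of odd order is a square. If $\eta_0$ had order $6$, then $1-\eta_0=\eta_0^{-1}$ would be a nonsquare.
\end{proof}

\begin{lemma}
\label{lem:kummer}
Let $K\subseteq\mathbb{C}$ be a cyclotomic field with ring of integers $\mathcal{O}$, and let $\nu\geq1$. Let $B$ be a finite set of nonzero elements of $\mathcal{O}$, none of absolute value $1$. For infinitely many primes $\ell$, there is a homomorphism $\varphi$ from $\mathcal{O}$ to a finite field of characteristic $\ell$ such that, for every $\beta\in B$, the element $\varphi(\beta)$ is nonzero and has order divisible by $2^\nu$.
\end{lemma}

\begin{proof}
Suppose that $\beta\in B$ and that $\beta=\gamma^{2^i}$, where $\gamma$ lies in a cyclotomic field $K'\supseteq K$. Every $\sigma\in\mathrm{Gal}(K'/K)$ commutes with complex conjugation. Hence $\sigma(|\gamma|^2)=|\sigma\gamma|^2$ is the positive $2^i$-th root of $|\beta|^2$, and so $|\gamma|^2\in K$. Now $|\beta|^2$ is not a root of unity, and $K^\times$ modulo torsion is free abelian. Therefore $i\leq i_0$, where $i_0$ depends only on $K$ and $B$.

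Choose $j$ with $2^{j-i_0}>|B|$, and obtain $K'$ from $K$ by adjoining the $2^{j+\nu}$-th roots of unity. By Kummer theory, $K'(\beta^{1/2^j})$ is a cyclic extension of $K'$ of some degree $2^e$, and $\beta$ is a $2^{j-e}$-th power in $K'$. Thus $e\geq j-i_0$. The primes of $K'$ that split completely in this extension have Dirichlet density $2^{-e}$. It follows that infinitely many primes $\mathfrak{l}$ of $K'$ divide neither $2$ nor a member of $B$, and split completely in none of these $|B|$ extensions.

For such an $\mathfrak{l}$, the multiplicative group of the residue field is cyclic of order divisible by $2^{j+\nu}$, and no $\beta\in B$ is a $2^j$-th power in it. Hence each $\beta$ has order divisible by $2^\nu$. Let $\varphi$ be reduction modulo $\mathfrak{l}$.
\end{proof}

\section{A Matroid with Two Terminals}
\label{sec:terminal}

Fix $n\geq1$, and let $m=2n+2$. Let $\F$ be a field, let $\eta\in\F-\{0,1\}$, and put $\lambda=1-\eta$. In $V=\F^2$, let
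\[s_1=(1,0),\quad s_2=(0,1),\quad p_1=(1,-1),\quad p_2=(\lambda,-1),\quad c=-\eta^{-1}p_2.\]
No two of $s_1,s_2,p_1,p_2$ are parallel. The points $s_1$, $s_2$, and $c$ are distinct and lie on the affine line $x_1+x_2=1$, whose direction is $p_1$.

We work in the vector space with basis $a,b,z,z',v_0,\ldots,v_m$. For $0\leq i<m$, we identify $V_i=\spn{v_i,v_{i+1}}$ with $V$, taking the basis vector of even index to $s_1$ and that of odd index to $s_2$. The copy in $V_i$ of a vector $x\in V$ is denoted by $x^{(i)}$.

\begin{definition}
\label{def:N}
The family $N_n(\F,\eta)$ consists of the following vectors:
\begin{itemize}
\item the \emph{rungs} $p_1^{(i)}$ and $p_2^{(i)}$, for $0\leq i<m$;
\item the \emph{rail elements} $w_i=v_i-v_{i+2}$, for $0\leq i\leq m-2$;
\item the \emph{left end}
\[e_1=z,\quad e_2=z-a,\quad e_3=z+v_0,\quad e_4=z+c^{(0)},\quad e_5=a+v_1;\]
\item the \emph{right end}
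\[e_1'=z',\quad e_2'=z'-b,\quad e_3'=z'+v_m,\quad e_4'=z'+c^{(m-1)},\quad e_5'=b+v_{m-1}.\]
\end{itemize}
The vectors $a$ and $b$ are the \emph{terminals}.
\end{definition}

The next lemma is the heart of the construction. The ladder produces many powers of $\lambda$, but it never multiplies the two exceptional coefficients $\eta$ and $\eta^{-1}$ by them.

\begin{lemma}
\label{lem:traces}
Let $Z$ be a set of labels of $N_n(\F,\eta)$. Whether $Z$ is independent does not depend on $(\F,\eta)$. Moreover, one of the expressions
\[0,\quad\spn{a},\quad\spn{b},\quad\spn{a,b},\quad\spn{a-\eta b},\quad\spn{a-\eta^{-1}b},\quad\spn{a-\lambda^kb}\ \ (k\in\mathbb{Z})\]
gives the trace of $Z$ on $\spn{a,b}$ for all $(\F,\eta)$ simultaneously.
\end{lemma}

\begin{proof}
Call a subspace $U$ of $V$ \emph{special} if it is spanned by a subset of $\{s_1,s_2,p_1,p_2\}$. A \emph{linear state} is a subspace $U$ or $U+\spn{a}$ of $\spn{a}\oplus V$, with $U$ special. An \emph{affine state} is a subspace $[X]=\spn{a+x:x\in X}$, where $X$ is one of the following:
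\begin{itemize}
\item[(A)] a point $\lambda^ks_1$ or $\lambda^ks_2$;
\item[(B)] a line $x_1+x_2=\lambda^k$ or $x_1+\lambda x_2=\lambda^k$, with direction $p_1$ or $p_2$, respectively;
\item[(C)] the point $c$;
\item[(D)] the line $x_2=1$, with direction $s_1$.
\end{itemize}
The \emph{name} of a state is its description in this list, including the integer $k$. A name makes sense for every $(\F,\eta)$. For each state $S$, the subspace $S\cap V$ is special and is determined by the name of $S$.

We scan $Z$ in the following order: the left end, the rungs in $V_0$, then $w_0$, the rungs in $V_1$, then $w_1$, and so on, finishing with the rungs in $V_{m-1}$. We keep track of the trace of the scanned part of $Z$ on $\spn{a}\oplus V_i$, where $i$ increases by one as we pass $w_i$. We claim that this trace is always a state, and that neither its name nor the independence of the scanned part depends on $(\F,\eta)$.

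For the left end, the vectors $e_1,\ldots,e_4$ are independent, and the traces are listed in Table \ref{tab:end}. Adding $e_5$ creates a dependency in just the two rows where it leaves the trace unchanged.

\begin{table}[ht]
\caption{Traces of Subsets of the Left End}
\label{tab:end}
\begin{tabular}{|c|c|c|}
\hline
$Z\cap\{e_1,e_2,e_3,e_4\}$&Trace if $e_5\notin Z$&Trace if $e_5\in Z$\\
\hline
at most one element&$0$&$[s_2]$\\
$e_1,e_2$&$\spn{a}$&$\spn{a,s_2}$\\
$e_1,e_3$&$\spn{s_1}$&$[x_2=1]$\\
$e_1,e_4$&$\spn{p_2}$&$[x_1+\lambda x_2=\lambda]$\\
$e_2,e_3$&$[s_1]$&$[x_1+x_2=1]$\\
$e_2,e_4$&$[c]$&$[x_1+x_2=1]$\\
$e_3,e_4$&$\spn{p_1}$&$[x_1+x_2=1]$\\
$e_1,e_2,e_3$&$\spn{a,s_1}$&$\spn{a}\oplus V$\\
$e_1,e_2,e_4$&$\spn{a,p_2}$&$\spn{a}\oplus V$\\
$e_1,e_3,e_4$&$V$&$\spn{a}\oplus V$\\
$e_2,e_3,e_4$&$[x_1+x_2=1]$&$[x_1+x_2=1]$\\
$e_1,e_2,e_3,e_4$&$\spn{a}\oplus V$&$\spn{a}\oplus V$\\
\hline
\end{tabular}
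\end{table}

A rung $p\in Z$ replaces the state $S$ by $S+\spn{p}$. It creates a dependency exactly when $p\in S\cap V$. A linear state remains linear. A point becomes a line of type (B), except that $[c]+\spn{p_2}=\spn{a,p_2}$. A line is unchanged if its direction is $p$, and otherwise becomes $\spn{a}\oplus V$.

The rail element $w_i$ creates no dependency, since it is the first vector to involve $v_{i+2}$. If $w_i\in Z$, then the state is unchanged. If $w_i\notin Z$, then $S$ is replaced by $S\cap\spn{a,s}$, where $s\in\{s_1,s_2\}$ corresponds to $v_{i+1}$. A linear state remains linear. A point is kept if it is a multiple of $s$, and otherwise gives $0$. A line of type (B) gives a point of type (A). The line (D) gives $\spn{s_1}$ or $[s_2]$. This proves the claim.

Let $S\subseteq\spn{a}\oplus V$ be the final state. Let $S'\subseteq\spn{b}\oplus V$ be the trace of the part of $Z$ in the right end; it is given by Table \ref{tab:end} with $b$ in place of $a$. The set $Z$ is independent if and only if its two parts are independent and $(S\cap V)\cap(S'\cap V)=0$. This proves the first assertion. The trace of $Z$ on $\spn{a,b}$ is
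\[T=\{\alpha a-\beta b:\alpha a+x\in S\text{ and }\beta b+x\in S'\text{ for some }x\in V\}.\]

Suppose that $S$ is $U$ or $U+\spn{a}$. Then $T$ is spanned by a subset of $\{a,b\}$. It contains $a$ exactly when $S$ does, and it contains $b$ exactly when $S'$ meets $b+U$. If $S'$ is linear, the last condition says that $b\in S'$. If $S'$ comes from a point, it says that the point is in $U$. If $S'$ comes from a line, it says that $U$ is not contained in the direction of the line. Each of these conditions is decided by the names. The case where $S'$ is linear is symmetric.

Now suppose that both states are affine. Two points give $T=0$ if they have different directions, and give $T=\spn{a-\lambda^kb}$ otherwise. Two lines give $T=\spn{a,b}$ if they have different directions, and give $T=\spn{a-\lambda^kb}$ otherwise. In both cases $k$ is determined by the names. If $S$ comes from a point $x$, and $S'$ from a line with equation $\psi=\lambda^k$ as in (B) or (D), then
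\[T=\spn{a-\lambda^{-k}\psi(x)b}.\]
When $x$ has type (A), the value $\psi(x)$ is $0$ or a power of $\lambda$. At $c$, the forms $x_1+x_2$, $x_1+\lambda x_2$, and $x_2$ take the values $1$, $0$, and $\eta^{-1}$. The last form occurs only in (D), where $k=0$. Interchanging the point and the line interchanges $a$ and $b$. Thus $T$ is as stated.
\end{proof}

\begin{lemma}
\label{lem:occur}
The expressions $\spn{a-\eta b}$ and $\spn{a-\eta^{-1}b}$ occur in Lemma \ref{lem:traces}, as does $\spn{a-\lambda^kb}$ for every $k$ with $|k|\leq n$.
\end{lemma}

\begin{proof}
Take all the rail elements, together with $e_2,e_4,e_1',e_3',e_5'$. Then $S=[c]$, and $S'$ has type (D), so the trace is $\spn{a-\eta^{-1}b}$. Interchanging the ends gives $\spn{a-\eta b}$.

Next take $e_5$, $e_5'$, and one rung from each of $V_1,\ldots,V_{2n}$. Modulo these rungs, $v_1$ equals $\lambda^kv_{m-1}$, where $k$ is the number of odd $i$ for which $p_2^{(i)}$ was chosen, minus the number of even $i$ for which it was chosen. The trace is $\spn{a-\lambda^kb}$, and $k$ can be any integer from $-n$ to $n$.
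\end{proof}

By Lemma \ref{lem:traces}, the family $N_n(\F,\eta)\cup\{a,b\}$ represents the same matroid $N_n^+$ for all $(\F,\eta)$. We show that this matroid has no other representations.

\begin{lemma}
\label{lem:rigid}
Every representation of $N_n^+$ over a field $\F$ is projectively equivalent to $N_n(\F,\eta)\cup\{a,b\}$ for some $\eta\in\F-\{0,1\}$.
\end{lemma}

\begin{proof}
Fix a representation. Ranks and closures can be read from Definition \ref{def:N}, and we use them without further comment.

Let $V_i$ now denote the span of the two rungs with index $i$. Then $V_i+\cdots+V_j$ has dimension $j-i+2$, and $V_{i-1}\cap V_{i+1}=0$. For $1\leq i<m$, choose $v_i$ spanning $V_{i-1}\cap V_i$. The element $w_0$ lies in $V_0+V_1=V_0\oplus\spn{v_2}$, but in neither $V_0$ nor $V_1$. Let $v_0$ be its component in $V_0$, and define $v_m$ from $w_{m-2}$ in the same way. Then $V_i=\spn{v_i,v_{i+1}}$ for all $i$, and $v_0,\ldots,v_m$ are independent. For $1\leq i\leq m-3$, we have
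\[w_i\in(V_i+V_{i+1})\cap(V_{i-1}+V_{i+2})=\spn{v_i,v_{i+2}},\]
and $w_i$ lies in neither $V_i$ nor $V_{i+1}$. We may therefore scale so that $w_i=v_i-v_{i+2}$ for all $i$.

The rungs in $V_1$ are not parallel, and they lie in neither $V_0$ nor $V_2$. We may still scale all the $v_i$ of even index by a common factor. Hence we may take these rungs to be $p_1^{(1)}$ and $p_2^{(1)}$, for some $\lambda\neq0,1$. Put $\eta=1-\lambda$. The elements $p_j^{(i)}$, $p_j^{(i+1)}$, and $w_i$ form a circuit. By induction in both directions, all the rungs are as in Definition \ref{def:N}, up to scaling.

The vectors $a,b,e_1,e_1',v_0,\ldots,v_m$ are independent. The element $e_5$ lies in
\[(\spn{a}+V_0)\cap(\spn{a}+V_1)=\spn{a,v_1},\]
but in neither $\spn{a}$ nor $V_0$. Scale $a$ and $e_5$ so that $e_5=a+v_1$. Since $\{a,e_1,e_2\}$ is a circuit, we may scale $z=e_1$ and $e_2$ so that $e_2=z-a$. We may also write $e_3=z+x$ and $e_4=z+x'$, with $x,x'\in V_0$. From $e_3\in\spn{e_1,w_0}+V_2$, we get $x\in\spn{v_0}$. From $e_3\in\spn{e_2,e_5,p_1^{(0)}}$, we get $x\in v_1+\spn{v_0-v_1}$. Thus $x=v_0$. Finally, $e_4$ lies in both $\spn{e_1,p_2^{(0)}}$ and $\spn{e_3,p_1^{(0)}}$, so $x'=c^{(0)}$. The same argument applies to the right end.
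\end{proof}

\section{Fields of Odd Order}
\label{sec:odd}

Fix an odd prime power $q\geq5$ and an element $\eta_0$ as in Lemma \ref{lem:eta}. Let $2d$ be the order of $\eta_0$. When $q=5$, we have $\eta_0=2$ and $d=2$.

We join the terminals by a chain of $d$ lines. Let $u_0=a$ and $u_d=b$, and let $u_1,\ldots,u_{d-1}$ be new basis vectors. Given $\gamma,\mu_1,\ldots,\mu_d\in\F^\times$, put $\gamma_1=\gamma$ and $\gamma_j=1$ for $j>1$. Let $C(\gamma;\mu_1,\ldots,\mu_d)$ consist of $u_0,\ldots,u_d$ and the vectors
\[f_j=u_{j-1}-\gamma_ju_j,\qquad f_j'=u_{j-1}-\gamma_j\mu_ju_j\qquad(1\leq j\leq d).\]
For $J\subseteq\{1,\ldots,d\}$, let $Y_J=\{f_j':j\in J\}\cup\{f_j:j\notin J\}$. The trace of $Y_J$ on $\spn{a,b}$ is
\begin{equation}
\label{eq:chain}
\Bigl\langle a-\gamma\prod_{j\in J}\mu_j\,b\Bigr\rangle.
\end{equation}

\begin{definition}
An element $\eta\in\F-\{0,1\}$ is \emph{admissible} if $\eta^2$ has order $d$ and no integer power of $1-\eta$ is an odd power of $\eta$.
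\end{definition}

\begin{lemma}
\label{lem:admissible}
The element $\eta_0\in\GF(q)$ is admissible, and so is every $\eta\in\mathbb{C}$ of order $2d$.
\end{lemma}

\begin{proof}
In $\GF(q)$, the powers of $1-\eta_0$ are squares, while the odd powers of $\eta_0$ are not. In $\mathbb{C}$, we have $|1-\eta|\neq1$ because $2d\neq6$. Thus the only power of $1-\eta$ on the unit circle is $1$. This is not an odd power of $\eta$, since $\eta$ has even order.
\end{proof}

\begin{lemma}
\label{lem:same}
The family $N_n(\F,\eta)\cup C(\eta^{-1};\eta^2,\ldots,\eta^2)$ represents the same matroid for all fields $\F$ and all admissible $\eta\in\F$.
\end{lemma}

\begin{proof}
Let $Z$ be a subset of $N_n(\F,\eta)$, and let $Y$ be a subset of the chain. Their spans can meet only in $\spn{a,b}$. Hence $Z\cup Y$ is independent if and only if $Z$ and $Y$ are independent and their traces on $\spn{a,b}$ meet in $0$.

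The matroid of the chain is an iterated parallel connection of $d$ lines. It depends only on whether $\eta^2=1$, that is, on whether $d=1$. Since $a$ and $b$ belong to the chain, this matroid determines whether the trace of $Y$ is $0$, $\spn{a}$, $\spn{b}$, or $\spn{a,b}$. The trace is one of these four subspaces if $Y$ spans some $u_j$, or if $Y$ misses both $f_j$ and $f_j'$ for some $j$. Otherwise $\spn{Y}=\spn{Y_J}$ for some $J$, and the trace is $\spn{a-\eta^{2|J|-1}b}$.

By Lemma \ref{lem:traces}, it remains to compare $\eta^{2|J|-1}$ with $\lambda^k$ and with $\eta^{\pm1}$. It never equals $\lambda^k$. It equals $\eta^{-1}$ exactly when $d$ divides $|J|$, and it equals $\eta$ exactly when $d$ divides $|J|-1$.
\end{proof}

Denote the matroid in Lemma \ref{lem:same} by $M_n$. By Lemma \ref{lem:admissible}, it is representable over both $\GF(q)$ and $\mathbb{C}$.

\begin{lemma}
\label{lem:necessary}
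If $M_n$ is representable over $\F$, then there is an $\eta\in\F-\{0,1\}$ such that $\eta^2$ has order $d$ and no $(1-\eta)^k$ with $|k|\leq n$ is an odd power of $\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigid}, we may assume that the restriction $N_n^+$ is represented by $N_n(\F,\eta)\cup\{a,b\}$. The elements $u_1,\ldots,u_{d-1}$ are independent modulo its span. Each of $f_j$ and $f_j'$ forms a circuit with $u_{j-1}$ and $u_j$. After scaling $u_{d-1},\ldots,u_1$ and the elements $f_j,f_j'$, the chain therefore has the form $C(\gamma;\mu_1,\ldots,\mu_d)$.

Let $Z$ be one of the sets in Lemma \ref{lem:occur}. The traces of $Z$ and $Y_J$ coincide if and only if $r(Z\cup Y_J)<r(Z)+r(Y_J)$. So they coincide in just the cases listed at the end of the proof of Lemma \ref{lem:same}. We apply this with \eqref{eq:chain}. Taking $J=\emptyset$ gives $\gamma=\eta^{-1}$. Taking $J=\{j\}$ gives $\gamma\mu_j=\eta$, so $\mu_j=\eta^2$. Next, $\eta^{2|J|-1}=\eta^{-1}$ exactly when $|J|\in\{0,d\}$, so $\eta^2$ has order $d$. Finally, $\eta^{2|J|-1}\neq(1-\eta)^k$ for $|k|\leq n$, and the left side runs through all odd powers of $\eta$.
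\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $q=5$. Taking $\eta=2$ and $\eta=i$, we see that $M_n$ is representable over $\GF(5)$ and $\mathbb{Q}(i)$. Suppose that it is representable in a characteristic $\ell\equiv3\pmod4$. The element $\eta$ in Lemma \ref{lem:necessary} satisfies $\eta^2=-1$. Hence
\[(1-\eta)^\ell=1+\eta=\eta(1-\eta).\]
Thus $(1-\eta)^{\ell-1}=\eta$, and so $\ell-1>n$.
\end{proof}

\begin{theorem}
\label{thm:odd}
For every odd prime power $q\geq5$, there are infinitely many primes $\ell$ such that $\ell\notin\K(M_n)$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Write $2d=2^\nu h$, with $h$ odd. Let $K$ be the field generated by the complex $2d$-th roots of unity. Let $B$ consist of the numbers $1-\zeta$, where $\zeta^{2d}=1$ and the order of $\zeta$ is neither $1$ nor $6$. Take $\ell$ and $\varphi$ as in Lemma \ref{lem:kummer}, and let $n$ be at least the size of the finite field into which $\varphi$ maps.

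Suppose that $M_n$ is representable over a field of characteristic $\ell$. We may assume that this field is algebraically closed and contains the image of $\varphi$. Let $\eta$ be given by Lemma \ref{lem:necessary}. Since $\eta^{2d}=1$, we have $\eta=\varphi(\zeta)$ for some $2d$-th root of unity $\zeta\neq1$. If $\zeta$ has order $6$, then $1-\eta=\eta^{-1}$. Otherwise the cyclic group generated by $1-\eta$ has order divisible by $2^\nu$, so it contains every $2^\nu$-th root of unity. In that case $\eta^h=(1-\eta)^k$ for some $k$ with $0\leq k\leq n$. Both conclusions contradict the choice of $\eta$.
\end{proof}

\section{The Field of Order Eight}
\label{sec:eight}

The previous construction needs a proper nontrivial subgroup of $\GF(q)^\times$, and $\GF(8)^\times$ has none. We use the additive subgroup $\{0,1\}$ instead. The notation in this section is independent of that in Sections \ref{sec:terminal} and \ref{sec:odd}.

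Fix $n\geq2$, and let $m=2n$. In the $\F$-vector space with basis $u,v_0,\ldots,v_m$, let $R_n(\F)$ consist of $u$, the \emph{rail elements} $v_i-v_{i+2}$ for $0\leq i\leq m-2$, and the \emph{rungs}
\[(-1)^i(v_{i+1}-v_i)+\sigma u\qquad(0\leq i<m,\ \sigma\in\{0,1\}).\]
We regard the rail elements and rungs as the edges of a graph on $v_0,\ldots,v_m$. The \emph{sum} of a path or cycle is the sum of its vectors, with signs chosen so that the $v_i$ telescope. Put
\[x=v_1-v_0,\qquad y=v_{m-1}-v_m,\qquad f=v_0-v_m,\qquad W=\spn{x,y,u,f}.\]
Thus the first two rungs are $x$ and $x+u$, and the last two are $y$ and $y+u$.

\begin{lemma}
\label{lem:ladder}
The family $R_n(\F)$ represents the same matroid $R_n$ over every field, so $R_n$ is regular. For each subset $Z$ of $R_n$, the trace of $Z$ on $W$ is spanned by a list that does not depend on $\F$ and has one of the following forms:
\begin{enumerate}
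\item[(i)] $f$ and $x-y$, possibly together with $u$;
\item[(ii)] a subset of $\{u,x,x+u,y,y+u\}$, together with at most one vector $f+ix-jy+ku$, where $i,j\in\{0,1\}$ and $k\in\mathbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a path from $v_i$ to $v_{i+1}$ that avoids $v_0,\ldots,v_{i-1}$. It is either a rung, or the edge $v_iv_{i+2}$ followed by a path of the same kind between $v_{i+2}$ and $v_{i+1}$. In the second case, if that path has sum $\pm((-1)^{i+1}(v_{i+2}-v_{i+1})+\sigma u)$, then the whole path has sum $\pm((-1)^i(v_{i+1}-v_i)+\sigma u)$. By downward induction, the sum is always one of the two rungs joining $v_i$ to $v_{i+1}$, up to sign.

A cycle whose vertex of least index is $v_i$ consists of such a path and a rung. Its sum is therefore $0$ or $\pm u$, independently of $\F$. Now $\spn{Z}$ has a basis consisting of a maximal forest in $Z$, together with $u$ if $Z$ contains $u$ or a cycle with nonzero sum. This proves the first assertion.

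The trace on $W$ is spanned by $u$, if $u\in\spn{Z}$, and by the sums of the paths in this forest between members of $\{v_0,v_1,v_{m-1},v_m\}$. It suffices to take the path from $v_0$ to $v_1$ and the path from $v_{m-1}$ to $v_m$, when they exist, and one path from $\{v_0,v_1\}$ to $\{v_{m-1},v_m\}$ in each component that meets both pairs. Up to sign, the first path has sum $x$ or $x+u$. By symmetry, the second has sum $y$ or $y+u$. A path of the third kind has sum $f+ix-jy+ku$. If at most one component meets both pairs, we obtain (ii).

Otherwise there are two disjoint paths from $\{v_0,v_1\}$ to $\{v_{m-1},v_m\}$. The path from $v_0$ must go to $v_2$, the path from $v_1$ must then go to $v_3$, and so on. Thus they are the two rails, whose sums are $f$ and $f+x-y$, and we obtain (i).
\end{proof}

Let $\F_0$ be the prime subfield of $\F$. Call $\rho\in\F$ a \emph{cubic element} if $\rho^3+\rho^2=1$ and $1,\rho,\rho^2$ are linearly independent over $\F_0$. Since $X^3+X^2-1$ is irreducible over $\GF(2)$ and over $\mathbb{Q}$, both $\GF(8)$ and $\mathbb{R}$ contain cubic elements. For such an element, put $t=1-\rho^2$. Then $(1+\rho)t=\rho$ and $\rho^{-1}=\rho+\rho^2$. Comparing coefficients gives
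\begin{equation}
\label{eq:avoid}
t\notin\F_0+\F_0\rho\qquad\text{and}\qquad t\notin\F_0+\F_0\rho^{-1}.
\end{equation}
We extend $R_n(\F)$ by the four vectors
\begin{equation}
\label{eq:four}
\begin{aligned}
g_1&=y+(1-\rho)u,&\qquad h_1&=f+\rho x+tu,\\
g_2&=\rho x+y+u,& h_2&=f+(1+\rho)x+tu.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:same8}
The family $R_n(\F)\cup\{g_1,g_2,h_1,h_2\}$ represents the same matroid for all fields $\F$ and all cubic elements $\rho\in\F$.
\end{lemma}

\begin{proof}
The four new vectors lie in $W$. It therefore suffices to show that their matroid, modulo the span of any list in Lemma \ref{lem:ladder}, does not depend on $(\F,\rho)$.

For a list of form (i), work modulo $\spn{f,x-y}$, with coordinates relative to $x,u$. Then
\[g_1=(1,1-\rho),\qquad g_2=(1+\rho,1),\qquad h_1=tg_2,\qquad h_2=(1+\rho)g_1.\]
The determinant of $g_1$ and $g_2$ is $\rho^2$. Hence $\{u\}$, $\{g_1,h_2\}$, and $\{g_2,h_1\}$ are always three distinct parallel classes, which settles this case.

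For a list of form (ii), let $f'=f+ix-jy+ku$. We show that the matroid on
\[\{u,\ x,\ x+u,\ y,\ y+u,\ g_1,\ g_2\}\cup\{h_1,h_2,f'\}\]
depends only on $i$ and $j$. The first seven vectors are distinct points of the projective plane $\Pi=\spn{x,y,u}$. In coordinates $(\xi_1,\xi_2,\xi_3)$ relative to $x,y,u$, the lines that they span are the three lines
\[\xi_1=0,\qquad\xi_2=0,\qquad\xi_1=\rho\xi_2\]
through $u$, and the seven lines
\begin{equation}
\label{eq:lines}
\xi_3=\alpha\xi_1+\beta\xi_2,\qquad(\alpha,\beta)\in\bigl(\{0,1\}\times\{0,1,1-\rho\}\bigr)\cup\{(\rho^{-1},0)\}.
\end{equation}
The lines with more than two of the points are always $\{u,x,x+u\}$, $\{u,y,y+u,g_1\}$, $\{x,y+u,g_2\}$, and $\{x+u,g_1,g_2\}$.

The vectors $h_1$, $h_2$, and $f'$ lie in $f+\Pi$. If a set contains some of them, keep one and subtract it from the others. The rank of the set is then one more than the rank of its part in $\Pi$. Since $h_2-h_1=x$, we need only consider the seven points together with one vector
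\[h_s-f'=(\theta,\ j,\ t-k),\qquad\theta=\rho+(s-1-i),\qquad s\in\{1,2\}.\]
This vector is not on $\xi_1=0$. It is on $\xi_2=0$ exactly when $j=0$. As $s-1-i\in\{-1,0,1\}$, it is on $\xi_1=\rho\xi_2$ exactly when $j=1$ and $i=s-1$. For each pair $(\alpha,\beta)$ in \eqref{eq:lines}, the element $k+\alpha\theta+\beta j$ belongs to $\F_0+\F_0\rho$ or to $\F_0+\F_0\rho^{-1}$. By \eqref{eq:avoid}, the vector is on none of these seven lines. These incidences determine the matroid.
\end{proof}

Denote the matroid in Lemma \ref{lem:same8} by $L_n$.

\begin{lemma}
\label{lem:necessary8}
If $L_n$ is representable over $\F$, then $\F$ contains a root $\rho$ of $X^3+X^2-1$ such that $1-\rho^2\neq k$ for every integer $k$ with $-n<k\leq n$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:unique}, we may assume that $R_n$ is represented by $R_n(\F)$. We locate the other four elements using closure relations of $L_n$, all of which can be read from \eqref{eq:four}.

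We have $g_1\in\spn{y,u}-\spn{u}$ and $g_2\in\spn{x,y+u}-\spn{x}$. So we may write $g_1=y+\mu u$ and $g_2=\rho x+y+u$, for some $\mu,\rho\in\F$. Since $g_2\in\spn{x+u,g_1}$, we have $\mu=1-\rho$.

Each $h_s$ is spanned by $x$, $u$, and the rail through $v_0$. It is also spanned by $x$, $y$, $u$, and the rail through $v_1$. These two spans meet in $\spn{f,x,u}$. Moreover, $h_s\notin\spn{x,u}$ and $h_2\in\spn{h_1,x}$. Thus we may write $h_s=f+\theta_sx+tu$, for some $\theta_1,\theta_2,t\in\F$.

Choose a path with vertex sequence $v_0,v_2,v_3,v_5,\ldots,v_{m-1}$. Together with $u$, it has trace $\spn{f-y,u}$ on $W$. Together with $u$ and $g_2$, it spans $h_1$. This forces $\theta_1=\rho$. Similarly, $h_2$ is spanned by $u$, $g_2$, and the rail through $v_1$, whose sum is $f+x-y$. This forces $\theta_2=1+\rho$.

Modulo both rails, $h_2$ is a multiple of $g_1$, and $h_1$ is a multiple of $g_2$. Hence $t=(1+\rho)(1-\rho)$ and $\rho=(1+\rho)t$. Eliminating $t$ gives $\rho^3+\rho^2=1$.

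Finally, let $Q$ be a path $v_0,v_1,\ldots,v_m$ of rungs that begins with $x$. Its sum is $f+ku$, where $k=\sum_{i=1}^{m-1}(-1)^{i+1}\sigma_i$ and each $\sigma_i\in\{0,1\}$ records the choice of a rung. Every $k$ with $-n<k\leq n$ arises. Since $u\notin\spn{Q}$, the path $Q$ spans $h_1$ if and only if $t=k$. By \eqref{eq:avoid}, it does not span $h_1$ in $L_n$. Therefore $t\neq k$ in $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
The matroid $L_n$ is a four-element extension of $R_n$, and it is representable over $\GF(8)$ and $\mathbb{R}$. Suppose that it is representable in a characteristic $\ell$ for which $X^3+X^2-1$ splits over $\GF(\ell)$. Then the element $1-\rho^2$ in Lemma \ref{lem:necessary8} lies in $\GF(\ell)$. It differs from each of $2n$ consecutive integers, so $\ell>2n$.
\end{proof}

\section{Summary}
\label{sec:summary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
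We claim that, for each of infinitely many primes $\ell$, some $\GF(q)$-representable matroid has a characteristic set that contains $0$ and omits $\ell$. For odd $q\geq5$, this is Theorem \ref{thm:odd}. For powers of $8$, it follows from Theorem \ref{thm:eight}, since infinitely many primes split completely in the splitting field of $X^3+X^2-1$. By Theorem \ref{thm:rado}, each of these characteristic sets omits only finitely many primes. Hence infinitely many of them are distinct.
\end{proof}

The same argument rules out a finite list of classes like Whittle's list for $\GF(3)$. Let $\mathcal{M}(q,\ell)$ be the class of $\GF(q)$-representable matroids that are representable in characteristic $\ell$. For each prime $\ell$ in the proof above, some matroid lies outside $\mathcal{M}(q,\ell)$ but inside $\mathcal{M}(q,\ell')$ for all large primes $\ell'$. This gives the following.

\begin{corollary}
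If $q$ is an odd prime power with $q\geq5$, or a power of $8$, then infinitely many of the classes $\mathcal{M}(q,\ell)$ are distinct.
\end{corollary}

Our results do not cover the fields $\GF(2^k)$ where $k>1$ and $k$ is not divisible by $3$. Among the fields of order at most $13$, this leaves only $\GF(4)$. The sets $\{2\}$, $(\mathcal{P}-\{3\})\cup\{0\}$, and $\mathcal{P}\cup\{0\}$ all occur for quaternary matroids; see \cite[Section 5]{g21}. We do not know whether quaternary matroids have infinitely many characteristic sets.

\begin{thebibliography}{99}

\bibitem{bl76} T. Brylawski and D. Lucas, Uniquely representable combinatorial geometries, in \emph{Teorie Combinatorie (Rome, 1973)}, Accademia Nazionale dei Lincei, 1976, 83--104.

\bibitem{govw02} J. Geelen, J. Oxley, D. Vertigan, and G. Whittle, Totally free expansions of matroids, \emph{J. Combin. Theory Ser. B} 84 (2002), 130--179.

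\bibitem{gw13} J. Geelen and G. Whittle, Inequivalent representations of matroids over prime fields, \emph{Adv. in Appl. Math.} 51 (2013), 1--175.

\bibitem{g21} K. Grace, The templates for some classes of quaternary matroids, arXiv:1902.07136.

\bibitem{k82} J. Kahn, Characteristic sets of matroids, \emph{J. London Math. Soc. (2)} 26 (1982), 207--217.

\bibitem{o11} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{ovw96} J. Oxley, D. Vertigan, and G. Whittle, On inequivalent representations of matroids over finite fields, \emph{J. Combin. Theory Ser. B} 67 (1996), 325--343.

\bibitem{r57} R. Rado, Note on independence functions, \emph{Proc. London Math. Soc. (3)} 7 (1957), 300--320.

\bibitem{t58} W. T. Tutte, A homotopy theorem for matroids, I, II, \emph{Trans. Amer. Math. Soc.} 88 (1958), 144--174.

\bibitem{w97} G. Whittle, On matroids representable over $\GF(3)$ and other fields, \emph{Trans. Amer. Math. Soc.} 349 (1997), 579--603.

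\bibitem{w05} G. Whittle, Recent work in matroid representation theory, \emph{Discrete Math.} 302 (2005), 285--296.

\bibitem{z91} T. Zaslavsky, Biased graphs. II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

\end{thebibliography}

\end{document}
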